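\documentclass[prd,twocolumn,groupedaddress,nofootinbib]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Rational $B-L$ charges and sub-GeV Dirac dark matter in the double type-II Dirac seesaw}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

The double type-II Dirac seesaw has been embedded in a $U(1)_{B-L}$ gauge theory whose anomalies are cancelled by two right-handed neutrinos and one Dirac dark fermion, at the price of irrational charges. We prove that, among the seesaw operators of all dimensions built with the singlet giving the dark fermion its mass, exactly one admits rational charges. It makes the neutrino mass quadratic in the dark matter mass. We construct a model in which one seesaw-suppressed vacuum expectation value generates both masses, while the decays of one heavy singlet produce both the baryon asymmetry and the dark matter. An accidental chiral symmetry then bounds the dark matter mass by $0.45\,\textrm{GeV}$. No discrete symmetry, light mediator or dark matter annihilation is needed. An example with a $4\,\textrm{TeV}$ Higgs doublet and a reheating temperature near $10^5\,\textrm{GeV}$ has $0.2\,\textrm{GeV}$ dark matter and $\Delta N_{\rm eff}\simeq 0.10$.

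\end{abstract}

\maketitle

\section{Introduction}

Oscillation experiments require at least two massive neutrinos, and cosmology keeps their masses far below an electronvolt \cite{pdg}. The conventional seesaw \cite{seesaw} explains this smallness for Majorana neutrinos. Since lepton number violation has not been observed, the Dirac versions of the seesaw \cite{rw1983,gh2006} deserve equal attention. They can also account for the cosmic baryon asymmetry by leptogenesis \cite{fy1986,dlrw2000}, because the sphalerons \cite{krs1985} do not act on the right-handed neutrinos. In one such scheme the neutrinos get their masses from a second Higgs doublet at the TeV scale, which mixes very weakly with the standard model (SM) doublet \cite{nu2hdm}.

Gu explained this weak mixing by a further seesaw \cite{gu1} and then joined the resulting double type-II Dirac seesaw to dark matter \cite{gu2}. His $U(1)_{B-L}$ model has four singlet fermions. Two are right-handed neutrinos and two form a stable Dirac fermion. This economical construction leaves three problems. First, the dark charges $(1\pm\sqrt{865})/10$ are irrational, so the gauge group is not compact, contrary to what is expected in quantum gravity \cite{bs2011}. A companion model has the same feature \cite{gu3}. Second, the dark matter density comes from freeze-out and is unrelated to the baryon asymmetry, which is generated by singlets of $10^{16}\,\textrm{GeV}$. Third, the freeze-out considered there keeps the right-handed neutrinos in equilibrium down to a few GeV. As we shall see, this conflicts with the recent bound $\Delta N_{\rm eff}<0.107$ \cite{gh2026}.

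Later works address parts of these problems. Rational charges have been searched for by computer among integers up to $30$ \cite{br2021,rs2021}. Restrepo and Suarez \cite{rs2021} listed the four-fermion set that we shall use, and built on it a Dirac Zee model whose TeV dark matter is independent of the neutrino masses. Other models add Dirac dark matter to a gauged $B-L$ \cite{mps2026}, relate the masses of Dirac neutrinos and light dark fermions \cite{ma2019,iou2025}, or generate asymmetric dark matter together with Dirac leptogenesis \cite{iou2025,bps2026}. The last of these allows dark matter from $100\,\textrm{MeV}$ to $39\,\textrm{TeV}$. Ahmed, Garc\'es and Lindner \cite{agl2025} obtained Dirac leptogenesis from CP-violating inflaton decays into two Higgs doublets, with an imposed $Z_2$ symmetry; see also \cite{agl2026,higgsogenesis}. We borrow their use of a quartic coupling for the absorptive part. We also draw on the ideas of relating dark matter to baryons by a conserved charge \cite{klz2009} and of producing both in the same decays \cite{common}.

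In this paper we shall show that rational charges tie the three sectors of the four-fermion construction together. We solve the anomaly conditions for neutrino mass operators of arbitrary dimension, with no limit on the size of the charges, and prove that only one seesaw operator gives a rational solution. In this solution the doublet mixing is a renormalizable coupling to the square of the singlet that gives the dark matter its mass. The first step of the double seesaw should therefore suppress the vacuum expectation value (VEV) of this very singlet, and the dark matter is light. The same quartic coupling provides the CP asymmetry in the decays of a single heavy singlet. Our main results are the charge assignment (\ref{charges}), the mass relation (\ref{massrel}), and the relations (\ref{mr})--(\ref{ratio}) between the dark matter mass and the cosmic abundances.

\section{Fermions and scalars}

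The SM fermions carry their usual baryon and lepton numbers. Following the notation of \cite{gu2}, we list the $SU(3)_c\times SU(2)_L\times U(1)_Y$ representation of a field and then its $U(1)_{B-L}$ charge. The SM Higgs doublet is $\phi(1,2,-\frac12)(0)$. We add four right-handed singlet fermions, namely $\nu_{R1,2}$ with a common charge $Q_\nu$ and $\nu_{R3,4}$ with charges $Q_{3,4}$. As in \cite{gu2,gu3}, a single scalar singlet $S$ enters both the dark mass term and the neutrino mass operator,
\begin{equation}
\label{ops}
S\,\bar\nu_{R3}\nu_{R4}^c\,,\qquad \bar l_L\phi\,\nu_{R1,2}\,S^n\,.
\end{equation}
Here $n$ is an integer, a negative $n$ stands for a power of $S^\dagger$, and a seesaw needs $n\neq0$. Gauge invariance and anomaly cancellation give (see the Appendix)
\begin{eqnarray}
\label{general}
&&Q_S=\frac{1}{2n-1}\,,\quad Q_\nu=-\frac{3n-1}{2n-1}\,,\nonumber\\
&&Q_{3,4}=\frac{1\pm d}{2(2n-1)}\,,\quad d^2=40n^3-24n^2+1\,.
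\end{eqnarray}
The cases $n=1$ and $n=3$ have $d^2=17$ and $865$. They are the models of \cite{gu3} and \cite{gu2}.

The charges are rational exactly when $d$ is an integer. In the Appendix we prove the following statement.

\emph{For a nonzero integer $n$, the number $40n^3-24n^2+1$ is a perfect square if and only if $n=2$.}

No choice of operator can thus repair the irrational charges, except the one with $n=2$ and $d=15$. It gives
\begin{eqnarray}
\label{charges}
&&\nu_{R1,2}(1,1,0)(-\tfrac53)\,,\quad \nu_{R3}(1,1,0)(+\tfrac83)\,,\nonumber\\
&&\nu_{R4}(1,1,0)(-\tfrac73)\,,\quad S(1,1,0)(+\tfrac13)\,.
\end{eqnarray}
This is the set found in \cite{rs2021}, now shown to be the only one. The hypothesis (\ref{ops}) matters here. The known sets $(-4,-4,5,0)$ and $(-\frac23,-\frac23,-\frac13,-\frac43)$ \cite{othersets} solve Eq.~(\ref{general}) with $n=\frac35$ and $\frac15$, so their neutrino masses cannot come from $S$ alone.

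A type-II Dirac seesaw now requires the doublet
\begin{equation}
\eta(1,2,-\tfrac12)(+\tfrac23)\,,
\end{equation}
and no gauge symmetry forbids the renormalizable term $\lambda S^{\dagger2}\phi^\dagger\eta$. If $\langle S\rangle$ broke $B-L$ above $10\,\textrm{TeV}$, a $1\,\textrm{TeV}$ doublet with neutrino Yukawa couplings of $0.1$ would need $|\lambda|<10^{-13}$. To explain the small mixing by a seesaw, we must suppress $\langle S\rangle$ itself. We therefore give $S$ a large positive mass squared and break $B-L$ with another singlet $\xi$. We also introduce one heavy singlet $\sigma$ for leptogenesis,
\begin{equation}
\xi(1,1,0)(+\tfrac1{18})\,,\qquad \sigma(1,1,0)(+\tfrac23)\,.
\end{equation}
The model of \cite{gu2} likewise needs at least three scalar singlets. The charge of $\xi$ only sets the power in Eq.~(\ref{tadpole}) below, and other values $1/(3m)$ with large enough integer $m$ would serve as well.

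Apart from the SM terms and the quartic couplings without phases, the most general renormalizable interactions are
\begin{eqnarray}
\label{lag}
\mathcal L&\supset&-m_\eta^2\eta^\dagger\eta-M_S^2S^\dagger S-M_\sigma^2\sigma^\dagger\sigma\nonumber\\
&&-\Big[f_{\alpha i}\bar l_{L\alpha}\eta\,\nu_{Ri}+yS\bar\nu_{R3}\nu_{R4}^c+\frac{\lambda}{2}S^{\dagger2}\phi^\dagger\eta\nonumber\\
&&\quad+\rho\,\sigma\eta^\dagger\phi+\frac{\kappa}{2}\sigma S^{\dagger2}+\textrm{H.c.}\Big]\,,
\end{eqnarray}
with $\alpha=e,\mu,\tau$ and $i=1,2$. The masses are understood to include the contributions of the VEVs. The phase of $\lambda\rho\kappa^\ast$ cannot be rotated away, so one $\sigma$ suffices for CP violation.

The Lagrangian (\ref{lag}) conserves the ordinary global $B-L$, under which $\nu_{R1,2}$ count as leptons and the other new fields are neutral. It also conserves a dark number, $+1$ for $\nu_{R3}$ and $-1$ for $\nu_{R4}$. Finally, it has an accidental chiral symmetry with the charges
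\begin{eqnarray}
\label{X}
&&X(S)=1\,,\quad X(\sigma)=X(\eta)=2\,,\nonumber\\
&&X(\nu_{R1,2})=-2\,,\quad X(\nu_{R3,4})=\tfrac12\,,
\end{eqnarray}
and $X=0$ for $\xi$ and the SM fields. This symmetry has no SM gauge anomaly and survives $\langle\xi\rangle$. Its leading violation in the scalar potential is the operator
\begin{equation}
\label{tadpole}
\mathcal L\supset-\frac{c}{M_{\rm Pl}^3}S^\dagger\xi^6+\textrm{H.c.}\,,
\end{equation}
with $M_{\rm Pl}=1.22\times10^{19}\,\textrm{GeV}$. If a renormalizable origin is preferred, a superheavy singlet $\omega$ of charge $\frac16$ generates it through the couplings $\omega^\dagger\xi^3$ and $S^\dagger\omega^2$.

\section{Dirac neutrino mass}

The first step of the seesaw follows the $B-L$ breaking. The operator (\ref{tadpole}) becomes a tadpole and induces
\begin{equation}
\label{vevS}
\langle S\rangle\simeq-\frac{c\,\langle\xi\rangle^6}{M_{\rm Pl}^3M_S^2}\,,\qquad
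\langle\sigma\rangle\simeq-\frac{\kappa^\ast\langle S\rangle^2}{2M_\sigma^2}\,.
\end{equation}
The two doublets then mix through the potential term $\mu^2\phi^\dagger\eta+\textrm{H.c.}$, where
\begin{equation}
\mu^2=\frac12\left(\lambda-\frac{\rho^\ast\kappa}{M_\sigma^2}\right)\langle S\rangle^{\ast2}\simeq\frac{\lambda}{2}\langle S\rangle^{\ast2}\,.
\end{equation}
We work with $|\rho\kappa|\ll|\lambda|M_\sigma^2$. The second step follows the electroweak breaking by $\langle\phi\rangle\simeq174\,\textrm{GeV}$,
\begin{equation}
\langle\eta\rangle\simeq-\frac{\mu^{2\ast}\langle\phi\rangle}{m_\eta^2}\,,\qquad (m_\nu)_{\alpha i}=f_{\alpha i}\langle\eta\rangle\,.
\end{equation}
The $3\times2$ matrix $f_{\alpha i}$ is arbitrary. It can fit the oscillation data and leaves one neutrino massless.

The small VEV in Eq.~(\ref{vevS}) also joins $\nu_{R3}$ and $\nu_{R4}^c$ into a Dirac fermion $\chi$ of mass $m_\chi=|y\langle S\rangle|$. Let $f$ be the larger singular value of $f_{\alpha i}$ and $m_\nu\simeq0.05\,\textrm{eV}$ the corresponding neutrino mass. Eliminating $\langle S\rangle$, we find
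\begin{equation}
\label{massrel}
m_\nu=\frac{f|\lambda|\langle\phi\rangle}{2|y|^2}\,\frac{m_\chi^2}{m_\eta^2}\,.
\end{equation}
All the heavy scales have dropped out. The power of $m_\chi$ is the integer $n=2$ selected by the anomalies.

The relation (\ref{massrel}) holds at tree level, and its form is protected by the $X$ symmetry. The mass $m_\chi$ breaks $X$ by one unit and $\mu^2$ by two, so loops only renormalize the coefficient. The competing operators $S\xi^6\eta^\dagger\phi/M_{\rm Pl}^5$ and $\xi^{12}\eta^\dagger\phi/M_{\rm Pl}^{10}$ are smaller by $M_S^2/M_{\rm Pl}^2$ and $M_S^4/M_{\rm Pl}^4$ for couplings of order one.

As a numerical example, we take
\begin{eqnarray}
\label{ex1}
&&\langle\xi\rangle=2\times10^{12}\,\textrm{GeV}\,,\quad M_S=2.5\times10^8\,\textrm{GeV}\,,\nonumber\\
&&|c|=0.38\,,\quad|\lambda|=0.1\,,\quad|y|=0.92\,,\nonumber\\
&&m_\eta=4\,\textrm{TeV}\,,\quad f=2\times10^{-3}\,,
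\end{eqnarray}
and obtain
\begin{eqnarray}
&&|\langle S\rangle|=0.214\,\textrm{GeV}\,,\quad|\mu^2|=2.3\times10^{-3}\,\textrm{GeV}^2\,,\nonumber\\
&&|\langle\eta\rangle|=25\,\textrm{eV}\,,\quad m_\nu=0.05\,\textrm{eV}\,,\nonumber\\
&&m_\chi=0.197\,\textrm{GeV}\,.
\end{eqnarray}
As in \cite{gu2}, the hierarchy among the scalar mass terms is an input.

\section{Baryon asymmetry}

For $M_\sigma>2M_S$, the singlet $\sigma$ has the two-body decays
\begin{equation}
\sigma\to\eta\phi^\ast\,,\qquad\sigma\to SS\,.
\end{equation}
Each $S$ then decays promptly into $\nu_{R3}\nu_{R4}$. We take $|\kappa|\ll|\rho|$, so that the first mode dominates the width,
\begin{equation}
\Gamma_\sigma=\frac{|\rho|^2}{8\pi M_\sigma}\,.
\end{equation}

The second mode has a tree amplitude and a loop amplitude, in which $\eta\phi^\ast$ rescatters into $SS$ through $\lambda$. Summing over the two doublet components, we have in the $\overline{\rm MS}$ scheme
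\begin{equation}
\mathcal M(\sigma\to SS)=-\kappa+\frac{\rho\lambda}{8\pi^2}\left(2-\ln\frac{M_\sigma^2}{\mu_R^2}+i\pi\right).
\end{equation}
The dispersive part only renormalizes $\kappa$. We absorb it and define a complex number $z$ by
\begin{equation}
\kappa-\frac{\rho\lambda}{8\pi^2}\left(2-\ln\frac{M_\sigma^2}{\mu_R^2}\right)=\frac{\rho\lambda}{8\pi}\,z\,.
\end{equation}
Thus $|z|\sim1$ means that $\kappa$ is as large as its own radiative correction. The conjugate amplitude follows by conjugating the couplings but not the $i\pi$. With $\beta=(1-4M_S^2/M_\sigma^2)^{1/2}$, the branching ratios are
\begin{eqnarray}
\textrm{Br}(\sigma\to SS)&=&\beta\left|\frac{\lambda}{16\pi}\right|^2|z-i|^2\,,\nonumber\\
\textrm{Br}(\sigma^\ast\to S^\ast S^\ast)&=&\beta\left|\frac{\lambda}{16\pi}\right|^2|z+i|^2\,.
\end{eqnarray}
Their average $b$ and half their difference $\delta$ are
\begin{equation}
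\label{bdelta}
b=\beta\left|\frac{\lambda}{16\pi}\right|^2(1+|z|^2)\,,\quad
\delta=-2\beta\left|\frac{\lambda}{16\pi}\right|^2\textrm{Im}\,z\,.
\end{equation}

As a check, the $SS$ cut in the dominant mode changes its amplitude to $-\rho+i\beta\kappa\lambda^\ast/(32\pi)$. This gives
\begin{eqnarray}
\Gamma(\sigma\to\eta\phi^\ast)-\Gamma(\sigma^\ast\to\eta^\ast\phi)
&=&-\frac{\beta\,\textrm{Im}(\lambda\rho\kappa^\ast)}{64\pi^2M_\sigma}\nonumber\\
&=&-2\delta\,\Gamma_\sigma\,,
\end{eqnarray}
as required by CPT and unitarity. Four-body modes such as $\sigma\to SS\phi\phi^\ast$ have branching ratios of order $|\lambda|^2/(512\pi^4)$ or less. They change $b$ by a few percent if the quartic portals of $S$ do not exceed $|\lambda|$.

We produce $\sigma$ nonthermally, in the manner of nonthermal leptogenesis \cite{ls1991}. We assume that a neutral inflaton of mass $m_I>2M_\sigma$ decays perturbatively into $\sigma\sigma^\ast$, and that the reheating temperature $T_R$ obeys $m_\eta<T_R\ll M_S$. We define $T_R$ so that the number of decayed inflatons per entropy is $3T_R/(4m_I)$. The yield of $\sigma$ and $\sigma^\ast$ together is then
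\begin{equation}
Y_\sigma=\frac{3T_R}{2m_I}\,.
\end{equation}
For $\Gamma_\sigma\gg H$ these particles decay at once.

Let $A$ be the asymmetry in $\eta$ minus the asymmetry in $\nu_{R1,2}$, divided by the entropy density $s$. The decays give $A=-\delta\,Y_\sigma$, and the Yukawa couplings $f_{\alpha i}$ conserve $A$. The sphalerons freeze out at $T\simeq130\,\textrm{GeV}$ \cite{drt2014}, when a multi-TeV $\eta$ has disappeared through $\eta\to l_L\bar\nu_R$. The right-handed neutrinos then hold the asymmetry $-A$. Since the global $B-L$ vanishes, the SM fields hold $B-L=-A$. The baryon asymmetry per entropy is therefore \cite{ht1990}
\begin{equation}
\label{bau}
B=-\frac{28}{79}A=\frac{28}{79}\,\delta\,\frac{3T_R}{2m_I}\,.
\end{equation}
We neglect the few percent corrections to the factor $28/79$.

Two processes could erase $A$. The first is $\eta\phi^\ast\leftrightarrow SS$, whose rate carries the factor $e^{-2M_S/T}$. The second is the doublet mixing. Even at a thermal level crossing, its rate is at most of order $|\mu^2|^2/(\gamma T^2)$, where $\gamma\sim10^{-2}T$ is the scattering rate of the doublets. We compare it with
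\begin{equation}
H=1.66\sqrt{g_\ast}\,T^2/M_{\rm Pl}\,,\qquad g_\ast=114.25\,,
\end{equation}
where $g_\ast$ counts the SM, $\eta$ and $\nu_{R1,2}$. In our example the ratio is below $10^{-3}$ for $T\geq m_\eta$. At lower temperatures the mixing acts as a Yukawa coupling $m_\nu/\langle\phi\rangle\simeq3\times10^{-13}$, which is harmless \cite{dlrw2000}. The washout thus puts no strong limit on $\lambda$. By contrast, the quartic coupling of \cite{agl2025} involves only the light doublets and must be below about $10^{-7}$.

Continuing the example (\ref{ex1}), we choose
\begin{eqnarray}
\label{ex2}
&&M_\sigma=10^9\,\textrm{GeV}\,,\quad|\rho|=10^6\,\textrm{GeV}\,,\quad z=1-\tfrac i2\,,\nonumber\\
&&m_I=3\times10^9\,\textrm{GeV}\,,\quad T_R=1.44\times10^5\,\textrm{GeV}\,.
\end{eqnarray}
Then $\Gamma_\sigma=40\,\textrm{GeV}$, while $H(T_R)=3\times10^{-8}\,\textrm{GeV}$, and
\begin{eqnarray}
&&b=7.7\times10^{-6}\,,\quad\delta=3.4\times10^{-6}\,,\nonumber\\
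&&Y_\sigma=7.2\times10^{-5}\,,\quad B=8.7\times10^{-11}\,,
\end{eqnarray}
in agreement with observation \cite{planck}.

\section{Dark matter and right-handed neutrinos}

The $B-L$ gauge boson has the mass
\begin{equation}
M_{Z'}=g_{B-L}V\,,\qquad V=\frac{\sqrt2}{18}\langle\xi\rangle\,.
\end{equation}
In our example $V=1.6\times10^{11}\,\textrm{GeV}$. We take $g_{B-L}\simeq0.05$, so that $Z'$ is heavier than the inflaton, and take the radial mode of $\xi$ to be heavy as well. The dark fermions then have no significant interaction with the plasma, and their total number is frozen once they are produced.

The relic density can be found by counting charges. Let $Y_\chi$ be the yield of all dark fermions and antifermions. Let $\Delta$ be the yield of the quanta with $X=+\frac12$ minus that of the quanta with $X=-\frac12$, evaluated when the production ends. If the universe starts with $X=0$ and the heavy singlets have decayed, Eq.~(\ref{X}) gives
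\begin{equation}
2A+\tfrac12\Delta=0\,.
\end{equation}
Together with $B=-\frac{28}{79}A$, this implies
\begin{equation}
\label{count}
Y_\chi=\frac{79}{7}\,\frac{B}{r}\,,\qquad r\equiv\frac{\Delta}{Y_\chi}\leq1\,.
\end{equation}
The dark number remains zero, so the dark matter contains equally many $\chi$ and $\bar\chi$. What is tied to the baryon number is its helicity polarization $r$ at production.

Inserting $\Omega_\chi/\Omega_B=5.36$ \cite{planck}, we obtain
\begin{equation}
\label{mr}
m_\chi=\frac{7}{79}\frac{\Omega_\chi}{\Omega_B}\,m_p\,r=0.446\,r\,\textrm{GeV}\,.
\end{equation}
This counting uses no expansion in the couplings and no property of the inflaton. The bound $m_\chi\lesssim0.45\,\textrm{GeV}$ holds for any production mechanism that conserves $X$ and the global $B-L$, provided the dark fermions do not annihilate afterwards. By Eq.~(\ref{massrel}) it also limits the second doublet,
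\begin{equation}
\label{etamax}
m_\eta\lesssim\frac{8.3\,\textrm{TeV}}{|y|}\left(\frac{|\lambda|}{0.1}\right)^{\frac12}\left(\frac{f}{2\times10^{-3}}\right)^{\frac12}.
\end{equation}

For the $\sigma$ decays, each $SS$ pair yields four dark fermions. Hence $Y_\chi=4bY_\sigma$ and $\Delta=4\delta Y_\sigma$, so that
\begin{equation}
r=\frac{\delta}{b}=-\frac{2\,\textrm{Im}\,z}{1+|z|^2}\,.
\end{equation}
The loop factor has cancelled. Thus $r$ is of order one for $|z|\sim1$ and a generic phase, and the bound is saturated at $z=-i$. Combining Eqs.~(\ref{massrel}) and (\ref{count}), we arrive at
\begin{equation}
\label{ratio}
\frac{\Omega_\chi}{\Omega_B}=\frac{79}{7}\,\frac{|y|}{r}\,\frac{m_\eta}{m_p}\left(\frac{2m_\nu}{|\lambda|f\langle\phi\rangle}\right)^{\frac12}.
\end{equation}
Neither the reheating temperature nor any heavy mass appears. The example (\ref{ex1}), (\ref{ex2}) has $r=4/9$ and gives
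\begin{equation}
\Omega_\chi/\Omega_B=5.3\,,\qquad\Omega_\chi h^2=0.12\,.
\end{equation}

Other sources of dark fermions would lower $r$, so we compare them with $Y_\chi=2.2\times10^{-9}$.

(i) A direct inflaton decay into $SS^\ast$ with a small branching ratio $b_S$ gives $r=\delta/(b+b_S/2)$. Our example assumes $b_S\ll b$. This is radiatively stable if the coupling $|\sigma|^2|S|^2$ is below about $10^{-3}$.

(ii) The $Z'$ exchange between Weyl fermions of charges $Q$ and $Q'$ has the cross section $Q^2Q'^2E_{\rm cm}^2/(12\pi V^4)$. With Boltzmann statistics, the reaction density is $2Q^2Q'^2T^8/(\pi^5V^4)$. The plasma has $\sum Q^2=19$, counting a complex scalar as half a Weyl fermion, and the dark fermions have $\sum Q'^2=113/9$. Integrating below $T_R$ gives
\begin{equation}
Y_\chi^{Z'}\simeq1.2\times10^{-3}\,\frac{T_R^3M_{\rm Pl}}{V^4}\simeq7\times10^{-14}\,.
\end{equation}
The earlier era changes this by a factor of order one.

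(iii) Before reheating ends, the plasma may be hot enough to create $S$ pairs. This stops by $T\simeq M_S/25$. Even an equilibrium population at that time is diluted by $(T_R/T)^5$ to a yield below $10^{-11}$.

The dark fermions are born relativistic and must slow down in time. They receive the fraction $b$ of the inflaton energy and redshift like the plasma, so their energy density is $\frac34bTs$. Dividing by their mass density, with $m_\chi Y_\chi=0.44\,\textrm{eV}$, we get the present mean velocity
\begin{equation}
\langle v\rangle_0=\frac{3b}{4}\,\frac{T_0}{0.44\,\textrm{eV}}\left(\frac{3.91}{g_\ast}\right)^{\frac13}\simeq1.3\times10^{-4}\,b\,,
\end{equation}
where $T_0=2.35\times10^{-4}\,\textrm{eV}$. The Lyman-$\alpha$ limit of $5.3\,\textrm{keV}$ on thermal warm dark matter \cite{irsic2017} corresponds to $\langle v\rangle_0\simeq1.3\times10^{-8}$. Matching the mean velocities gives the estimate $b\lesssim10^{-4}$, and Eq.~(\ref{bdelta}) then requires $|\lambda|\lesssim0.5/\sqrt\beta$. The velocity in our example is a factor of thirteen below this limit.

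The fermion $\chi$ is stable at the renormalizable level. The lowest operators of light fields that let it decay have dimension six, for instance $(\bar\nu_{R1}\gamma^\mu\nu_{R4})(\phi^\dagger D_\mu\eta)$. Their coefficients $G$ are of order $1/M_{\rm Pl}^2$, or $|\rho|/(M_\sigma^2M_{\rm Pl})\simeq10^{-31}\,\textrm{GeV}^{-2}$ if $\sigma$ is exchanged. Even a mixing angle with the neutrinos as large as $G\langle\phi\rangle^3/m_\chi$ leaves a lifetime above $10^{30}\,\textrm{s}$. The scattering on nucleons is suppressed by $V^{-4}$ and is unobservable.

We finally turn to $\nu_{R1,2}$. Once thermalized, they contribute
\begin{equation}
\label{neff}
\Delta N_{\rm eff}=2\left[\frac{10.75}{g_{\ast s}(T_d)}\right]^{\frac43},
\end{equation}
where $T_d$ is their decoupling temperature and $g_{\ast s}$ counts the SM entropy. The nonresonant freeze-out of \cite{gu2} needs a singlet VEV below $222\,\textrm{TeV}$. The $Z'$ rate given there then leads to $T_d$ of at most a few GeV. Since $g_{\ast s}\leq83$ below $10\,\textrm{GeV}$ \cite{borsanyi2016}, that model has $\Delta N_{\rm eff}>0.13$. This exceeds the $95\%$ limit of $0.107$ \cite{gh2026}.

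In our model the $Z'$ is irrelevant and only $\eta$ matters. Its decays, with $\Gamma_\eta=f^2m_\eta/(16\pi)$, renew the energy of a right-handed neutrino species at the rate
\begin{equation}
\Gamma_D=\frac16\,\Gamma_\eta\,x^3K_2(x)\,,\qquad x=\frac{m_\eta}{T}\,,
\end{equation}
where $K_2$ is a Bessel function. At $T\ll m_\eta$, its exchange mediates $\nu_R\bar l\to\nu_R\bar l$, $\nu_Rl\to\nu_Rl$ and $\nu_R\bar\nu_R\to l\bar l$. For each doublet component, the cross sections are $1$, $\frac13$ and $\frac13$ times $f^4E_{\rm cm}^2/(16\pi m_\eta^4)$. With Boltzmann statistics the total rate is
\begin{equation}
\Gamma_{\rm sc}=\frac{5}{\pi^3}\,\frac{f^4T^5}{m_\eta^4}\,.
\end{equation}
Both species are thermalized at $T\sim m_\eta$. At $T=100\,\textrm{GeV}$ our example has $\Gamma_D/H\simeq2\times10^{-4}$ and $\Gamma_{\rm sc}/H\simeq7\times10^{-3}$. Hence $T_d>100\,\textrm{GeV}$ and $101\lesssim g_{\ast s}\leq106.75$ \cite{borsanyi2016}, so that
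\begin{equation}
0.094\lesssim\Delta N_{\rm eff}\lesssim0.101\,.
\end{equation}
This is the least that two thermalized right-handed neutrinos can contribute in a standard thermal history. It satisfies the limit $0.107$, but lies slightly above the limit $0.091$ found in \cite{gh2026} when the baryon acoustic oscillation data are omitted. A modest gain in precision will therefore test it.

The mechanism itself does not need a small $f$. For instance, $m_\eta=1\,\textrm{TeV}$, $f=0.1$, $|\lambda|=0.01$, $|y|=1$ and $z=-37i$ satisfy Eqs.~(\ref{massrel}) and (\ref{mr}) with $m_\chi=24\,\textrm{MeV}$ and $b=5\times10^{-5}$. However, $T_d$ then falls to about a GeV, as it does in any model with such a doublet. The $N_{\rm eff}$ limit would call for a later release of entropy, which would leave Eq.~(\ref{ratio}) unchanged.

\section{Conclusion}

We have proved that a gauged $B-L$ with two right-handed neutrinos and one Dirac dark fermion, coupled to a common singlet as in Eq.~(\ref{ops}), has rational charges for exactly one seesaw operator. In the resulting double type-II Dirac seesaw, one induced VEV generates the dark matter mass linearly and the neutrino masses quadratically. The quartic coupling behind the neutrino masses also supplies the CP asymmetry in the decays of a single heavy singlet, and these decays create both the baryons and the dark matter. The dark matter is lighter than $0.45\,\textrm{GeV}$. Its density relative to the baryons is fixed by the neutrino mass, the mass of the second doublet and dimensionless couplings. Compared with \cite{gu2}, the gauge group is compact, the two cosmic abundances have a common origin, the temperature needed for leptogenesis is lower by eleven orders of magnitude in our example, and $\Delta N_{\rm eff}$ is reduced to its thermal minimum.

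The uniqueness of the charges and the conservation of $X$ by Eq.~(\ref{lag}) are exact statements. The masses and branching ratios are leading-order results, and the washout, free-streaming and decoupling conditions are analytic estimates. The model assumes that reheating proceeds through $\sigma$, and it gives up a direct detection signal. Its tests are a massless neutrino, $\Delta N_{\rm eff}\simeq0.10$, and a leptophilic Higgs doublet within the bound (\ref{etamax}).

\appendix

\section{The $U(1)_{B-L}$ gauge anomalies and their rational solutions}

The anomalies involving a SM gauge boson receive no contribution from the singlets and cancel within each SM family. The gravitational and cubic anomalies vanish if
\begin{equation}
\label{anom}
2Q_\nu+Q_3+Q_4=-3\,,\quad 2Q_\nu^3+Q_3^3+Q_4^3=-3\,.
\end{equation}
The operators (\ref{ops}) require $Q_3+Q_4=Q_S$ and $Q_\nu=-1-nQ_S$. The first of Eqs.~(\ref{anom}) then gives $Q_S=1/(2n-1)$. Writing $Q_{3,4}=Q_S(1\pm d)/2$, we turn the second into
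\begin{equation}
\frac{1+3d^2}{4}=2(3n-1)^3-3(2n-1)^3\,,
\end{equation}
which is Eq.~(\ref{general}). For the charges (\ref{charges}), multiplied by three, the two sums are $-10+8-7=-9$ and $-250+512-343=-81$, as they should be.

We now find all integers $n\neq0$ for which $d$ is an integer. We use one published result, due to Ljunggren and stated in the following form by Togb\'e, Voutier and Walsh \cite{ljunggren}. Let $N$ be a positive nonsquare integer other than $1785$ and $16\times1785$. Let $C_1+D_1\sqrt N$ be the fundamental solution of $C^2-ND^2=1$, and write $(C_1+D_1\sqrt N)^h=C_h+D_h\sqrt N$. Then $C^2-NZ^4=1$ has at most two solutions in positive integers. If it has two, with $Z_1<Z_2$, then $Z_1^2=D_1$ and $Z_2^2=D_2$.

For $N=15$ the fundamental solution is $\epsilon=4+\sqrt{15}$, with $D_1=1$ and $D_2=8$. Since $Z=1$ is a solution and $8$ is not a square, there is no other. It follows that
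\begin{equation}
\label{lemma}
|D_h|\ \textrm{is a nonzero square only for}\ h=\pm1\,.
\end{equation}

We first reduce the problem to a quartic equation. With the odd integer $k=2n-1\neq-1$, we have
\begin{equation}
d^2=k\,(5k^2+9k+3)\,.
\end{equation}
The right side is negative for $k\leq-3$, so $k>0$. If $3$ does not divide $k$, the two factors are coprime and each must be a square. This is impossible, because the second is congruent to $2$ modulo $3$. Hence $k=3j$ and $d^2=9j(15j^2+9j+1)$. The last two factors are coprime, so
\begin{equation}
j=u^2\,,\qquad 15u^4+9u^2+1=p^2\,,
\end{equation}
with integers $u$ and $p$, where $u$ is odd. Setting $w=10u^2+3$ and $t=2p$, we get
\begin{equation}
\label{pell}
3w^2-5t^2=7\,.
\end{equation}

Next we list the solutions of Eq.~(\ref{pell}) with $w>0$. To each we attach the positive number $\theta=w\sqrt3+t\sqrt5$, so that $2\sqrt3\,w=\theta+7/\theta$. Multiplication of $\theta$ by $\epsilon$ sends $(w,t)$ to $(4w+5t,\,3w+4t)$ and permutes these solutions. A suitable power of $\epsilon$ brings $\theta$ between $\sqrt7\,\epsilon^{-1/2}$ and $\sqrt7\,\epsilon^{1/2}$. There
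\begin{equation}
3w^2\leq\tfrac74\left(\epsilon+\epsilon^{-1}+2\right)=\tfrac{35}{2}\,,
\end{equation}
which leaves only $(w,t)=(2,\pm1)$. Reversing the sign of $t$ exchanges the two resulting families. Moreover, $2\sqrt3+\sqrt5=(3\sqrt3-2\sqrt5)\,\epsilon$. Up to the sign of $t$, every solution therefore has the form
\begin{equation}
\theta=(3\sqrt3-2\sqrt5)\,\epsilon^{\ell}\,,\qquad w=3C_\ell-10D_\ell\,,
\end{equation}
for some integer $\ell$.

Our $w$ is odd, so $C_\ell$ is odd. The recurrence $C_{\ell+1}=8C_\ell-C_{\ell-1}$, with $C_0=1$ and $C_1=4$, shows that $\ell$ is even. We put $\ell=2h$ and use $C_{2h}=1+30D_h^2$ and $D_{2h}=2C_hD_h$. The equation $w=10u^2+3$ becomes
\begin{equation}
\label{factor}
u^2=D_h\,(9D_h-2C_h)\,.
\end{equation}
Since $u$ is odd, $D_h$ is odd. It is also coprime to $C_h$, so the two factors in Eq.~(\ref{factor}) are coprime. Thus $|D_h|$ is a nonzero square, and Eq.~(\ref{lemma}) gives $h=\pm1$. For $h=-1$ we would have $u^2=17$, which is impossible. For $h=1$ we have $u^2=1$, hence $k=3$ and $n=2$. Conversely, $n=2$ gives $d^2=225$. This completes the proof.

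\end{document}
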